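\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Lagrangian fibrations and Fano threefolds]{Lagrangian fibration structures on the cotangent bundles of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which of the 105 families of smooth Fano threefolds the cotangent bundle admits a Lagrangian fibration to $\CC^3$. Such a fibration exists for every member of 59 families, and does not exist for a very general member of the other 46. We also show that the tangent bundle of a very general member is pseudoeffective in exactly 63 families.
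\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex.

Let $X$ be a projective manifold of dimension $n$. The regular functions on the symplectic manifold $T_X^*$ form the graded Poisson algebra of symmetric tensors
$$S(X)=\bigoplus_{m\ge0}H^0(X,\Sym^mT_X).$$
By a \emph{Lagrangian fibration} on $T_X^*$ we mean a morphism $\Phi:T_X^*\to\CC^n$ whose components are homogeneous, algebraically independent and Poisson commuting. Its general level sets are smooth Lagrangian subvarieties. We do not require $\Phi$ to be flat.

The model is the Hitchin map on the cotangent bundle of a moduli space of stable bundles \cite{Hit}. Kim and Lee \cite{KL} proposed to look for such fibrations over other Fano manifolds, and found one for del Pezzo surfaces of degree 4. Beauville, Etesse, H\"oring, Liu and Voisin \cite{BEHLV} extended this to every smooth intersection of two quadrics: there $S(X)$ is a polynomial ring in $n$ commuting quadratic tensors. See \cite{BHL} for a modular interpretation and \cite{BL} for general results on $S(X)$.

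A necessary condition is that $T_X$ be \emph{pseudoeffective}, which means that the tautological class $\zeta$ on $\PP(T_X)$ is pseudoeffective. For del Pezzo surfaces this holds exactly in degree at least 4 \cite{Mal,HLS}, so the problem is solved in dimension two. In dimension three, pseudoeffectivity was decided for del Pezzo threefolds and hypersurfaces in \cite{HLS}. Bigness of $T_X$ was decided for Picard number one in \cite{HL} and for Picard number two in \cite{KKL}.

We settle the existence of a Lagrangian fibration, and the pseudoeffectivity of $T_X$, for all families of Fano threefolds. We use the tables of \cite{MM,IP}, including their lists of blow-downs, with the numbering of \cite{CPS}. Consider the following two lists, of 42 and 4 families:
\begin{itemize}
\item[(A)] 1-1 to 1-13, \ 2-1 to 2-20, \ 3-1 to 3-8, \ 3-11;
\item[(B)] 3-9, and the products 8-1, 9-1, 10-1 of $\PP^1$ with a del Pezzo surface of degree at most 3.
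\end{itemize}
The existence statement is proved in Section 2.

\begin{theorem}\label{t.yes}
Let $X$ be a smooth Fano threefold in one of the 59 families not listed in {\rm(A)} or {\rm(B)}. Then $T_X^*$ has a Lagrangian fibration.
\end{theorem}

The main cases are those in which a general member has no vector field. By \cite{CPS} these are the intersection of two quadrics 1-14 and the nine families
\begin{equation}\label{eq.nine}
\text{2-21,\ \ 2-22,\ \ 2-23,\ \ 2-24,\ \ 2-25,\ \ 3-10,\ \ 3-12,\ \ 4-1,\ \ 4-13.}
\end{equation}
Section 3 contains the converse.

\begin{theorem}\label{t.no}
\begin{itemize}
\item[(a)] If $X$ is a very general member of a family in {\rm(A)}, then $T_X$ is not pseudoeffective. In particular $S(X)=\CC$.
\item[(b)] If $X$ belongs to a family in {\rm(B)}, then $S(X)$ has transcendence degree 1 or 2.
\end{itemize}
\end{theorem}

Part (a) includes the prime Fano threefolds of every genus. The words ``very general'' cannot be dropped, since the Mukai--Umemura threefold has vector fields. We do not classify such special members.

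\begin{corollary}
Let $X$ be a Fano threefold which is very general in its family.
\begin{itemize}
\item[(a)] $T_X$ is pseudoeffective if and only if $S(X)\ne\CC$.
\item[(b)] If $H^0(X,T_X)=0$, then $T_X$ is pseudoeffective if and only if $T_X^*$ has a Lagrangian fibration. This happens exactly for 1-14 and the families \eqref{eq.nine}.
\item[(c)] If $X$ has Picard number at most two, then each of the two properties in {\rm(b)} is equivalent to $(-K_X)^3\ge28$.
\end{itemize}
\end{corollary}

The main tool is the following observation. The condition for a tensor to lift to a blow-up, and the condition for it to lift to a double cover, are one and the same condition along a Legendrian subvariety of $\PP(T_X)$. Contact transformations, such as projective duality and Lie's line--sphere correspondence, therefore exchange blow-ups with ramified covers. Here is a typical consequence.

\begin{theorem}\label{t.curve}
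Let $X$ be the blow-up of $\PP^3$ along a smooth irreducible nonplanar curve $C$ of positive genus.
\begin{itemize}
\item[(a)] If $C$ is an elliptic quartic, then $S(X)$ is a polynomial ring in three commuting tensors of degrees $2,3,4$. Their general level set is birational to $C\times C\times C$.
\item[(b)] Otherwise $T_X$ is not pseudoeffective.
\end{itemize}
\end{theorem}

One of our constructions works in every dimension; see Theorem~\ref{t.vinberg} and Remark~\ref{r.higher}.

\section{Lagrangian fibration structures on the cotangent bundles}

For a normal projective variety we define $S(X)$ using the smooth locus. A \emph{twisted tensor} of degree $m$ is a section of $\Sym^mT_X\otimes A$ for a line bundle $A$. Invariants of a finite group do not lower the transcendence degree, and we use this without comment.

\subsection{Description of symmetric tensors on blow-ups and covers}

\begin{notation}\label{n.w}
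Let $Z$ be an irreducible proper subvariety of a manifold $Y$ of dimension $n$. Its conormal variety $\Lambda_Z$ is Legendrian in the contact manifold $\PP(T_Y)$. At a general point let $I$ be its ideal. Let $I_2\subset I$ consist of the functions whose differential along $\Lambda_Z$ is a multiple of the contact form.

Choose $n$ equations of $\Lambda_Z$, the first of them in $I_2$. Let $w_Z$ be the monomial valuation giving them the weights $2,1,\dots,1$. Its valuation ideals are $\sum_{2a+b\ge k}I_2^aI^b$. Hence $w_Z$ depends only on $\Lambda_Z$ and on the contact structure. We apply it to twisted tensors, viewed as sections of line bundles on $\PP(T_Y)$.
\end{notation}

\begin{lemma}\label{l.order}
Let $Y'\to Y$ be the blow-up of $Z$ if $Z$ has codimension at least 2, and a cover with ramification index 2 over $Z$ if $Z$ is a divisor. Let $E$ be the exceptional or ramification divisor. A twisted tensor $G$ of degree $m$ on $Y$, viewed as a rational tensor on $Y'$, satisfies
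$$\ord_EG=w_Z(G)-m.$$
\end{lemma}

\begin{proof}
Take coordinates $(t,x_1,\dots,x_c)$ with $Z=\{x=0\}$, and dual coordinates $(\tau,\xi)$. In the chart $\xi_c\neq 0$, the equation of weight 2 is $\sum x_j\xi_j/\xi_c$. Those of weight 1 are $\tau_i/\xi_c$ and $x_1,\dots,x_{c-1}$.

If $c=1$, put $x_1=r^2$. Then $\xi_1=\rho/2r$, where $\rho$ is dual to $r$. If $c\ge2$, put $x_1=r$ and $x_j=ry_j$ for $j\ge2$, with dual coordinates $\rho,\eta_j$. Then $\sum x_j\xi_j=r\rho$ and $\xi_j=\eta_j/r$ for $j\ge 2$.

In both cases the order in $r$ of each equation is its weight. The leading coefficients of the equations and of the coordinates $t_i,\xi_j/\xi_c$ along $\Lambda_Z$ are algebraically independent. Thus $G/\xi_c^m$ has order $w_Z(G)$, while $\xi_c$ has order $-1$.
\end{proof}

\begin{notation}
For $Y$ projective, let $S(Y;Z_1,\dots,Z_k)\subset S(Y)$ be spanned by the homogeneous $G$ with $w_{Z_i}(G)\ge\deg G$ for all $i$. Take a smooth model of $\PP(T_Y)$ on which each $w_{Z_i}$ is the order along a divisor $\mathcal E_i$. We call $(Y;Z_1,\dots,Z_k)$ \emph{pseudoeffective} if $\zeta-\sum\mathcal E_i$ is pseudoeffective.

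By \cite[V.1.4]{Nak}, this means that for some $A$ and $c$ there are nonzero $G\in H^0(\Sym^mT_Y\otimes A)$, with $m$ unbounded, such that $w_{Z_i}(G)\ge m-c$ for all $i$. For $k=0$ this is a criterion for $T_Y$ to be pseudoeffective.
\end{notation}

Let $C\subset\PP^r$, $r\in\{2,3\}$, be a smooth irreducible nondegenerate curve of degree $d$. Let $Y_C$ be the normalization of the variety of $(p_1,\dots,p_d)\in C^d$ for which $\sum p_i$ is a hyperplane section. It is irreducible by the uniform position theorem. The map
$$\nu:Y_C\to\check\PP^r$$
is Galois with group $\fS_d$. It has ramification index 2 over the dual hypersurface $C^\vee$ and is \'etale elsewhere.

\begin{proposition}\label{p.dual}
\begin{itemize}
\item[(a)] There is a graded isomorphism $S(\PP^r;C)\simeq S(Y_C)^{\fS_d}$, preserving brackets up to sign.
\item[(b)] If $(\PP^r;C)$ is pseudoeffective, then the smooth locus of $Y_C$ has nonzero tensors of unbounded degree, twisted by a fixed line bundle on $Y_C$.
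\item[(c)] Let $L\subset\PP^r$ be a linear subspace with $L^\vee\not\subset C^\vee$. In {\rm(a)} and {\rm(b)}, $w_L$ corresponds to $w_Z$ for each component $Z$ of $\nu^{-1}(L^\vee)$.
\end{itemize}
\end{proposition}

\begin{proof}
The contact manifolds $\PP(T_{\PP^r})$ and $\PP(T_{\check\PP^r})$ both equal the incidence variety, with $\zeta=\cO(1,1)$. By biduality $\Lambda_Z=\Lambda_{Z^\vee}$, so $w_Z=w_{Z^\vee}$. A tensor of degree $m$ on $\PP^r$ twisted by $\cO(a)$ is a tensor of degree $m+a$ on $\check\PP^r$ twisted by $\cO(-a)$. Now pull back by $\nu$ and apply Lemma~\ref{l.order}. In (b) the poles over $C^\vee$ have bounded order, and we absorb them in the twist.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t.curve} (a)]
Here $Y_C\simeq C^3$ is an abelian variety. So $S(Y_C)$ is the commutative algebra of polynomials on the reflection representation of $\fS_4$. Its invariants have degrees $2,3,4$. Moreover $T_X^*$ is birational to $(Y_C\times\CC^3)/\fS_4$ over $\CC^3/\fS_4$.
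\end{proof}

\subsection{Specialization}

Let $\mathcal X\to B$ be a flat projective family over a smooth curve, whose general fiber $X_t$ is a smooth threefold. Let $X'$ be a normal projective threefold. We write $X_t\rightsquigarrow X'$ if some fiber $X_0$ has a smooth open subset $U$ isomorphic to the complement of a subset of codimension at least 2 in $X'$. There are three basic examples.
\begin{itemize}
\item[(S1)] $X'$ is a blow-down of a smooth fiber, or is that fiber itself.
\item[(S2)] $X_t=\Bl_{C_t}Y$ and $X'=\Bl_{C'}Y$. Here $C'$ is a smooth curve whose components have multiplicity one in the flat limit of the curves $C_t\subset Y$.
\item[(S3)] $X'$ is a smooth weak Fano threefold whose anticanonical morphism $X'\to X_0$ is small. Then $X_0$ is a terminal Gorenstein Fano threefold. It has a smoothing $X_t$ by \cite{Nam}, with the same Picard group by \cite{JR}.
\end{itemize}

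\begin{lemma}\label{l.spec}
Assume that $X_t\rightsquigarrow X'$.
\begin{itemize}
\item[(a)] If $T_{X_t}$ is pseudoeffective for very general $t$ and $X'$ is smooth, then $T_{X'}$ is pseudoeffective.
\item[(b)] If $T^*_{X_t}$ has a Lagrangian fibration $(F_1,F_2,F_3)$ for very general $t$, then $S(X')$ contains three independent commuting homogeneous elements. If the $F_i$ vary algebraically and $F_1$ has a nonzero limit on $U$, this limit can be taken as one of them.
\end{itemize}
\end{lemma}

\begin{proof}
A nonzero twisted tensor on the generic fiber, multiplied by a suitable power of $t$, has a nonzero regular limit on $U$. The limit extends to the smooth locus of $X'$. This gives (a).

In (b), the existence of $F_i$ of given degrees is a constructible condition on $t$. After base change they are therefore defined on the generic fiber. Taking powers, we may assume that they have equal degrees. The forms of degree $k$ in the $F_i$ span a space of dimension $\binom{k+2}2$, and its limit $L_k\subset S(X')$ has the same dimension. The algebra $\bigoplus L_k$ is Poisson commutative. It is a graded linear series on a projective variety with quadratic growth, so it has transcendence degree 3 by \cite{KK}.
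\end{proof}

In particular, either property passes from a very general member of a family of Fano threefolds to all its members. To prove Theorem~\ref{t.yes} we may therefore take $X$ general.

\subsection{Hyperplane sections attached to graded Lie algebras}

Let $\fg=\bigoplus\fg_i$ be a simple Lie algebra graded by an automorphism $\theta$ of finite order. Let $G_0\subset G$ be the connected groups of $\fg_0\subset\fg$. Let $Z$ be a closed $G_0$-orbit in the space of lines of $\fg_{-1}$. Through the Killing form, an element $s\in\fg_1$ defines a hyperplane section $X$ of $Z$.

\begin{theorem}\label{t.vinberg}
If $s$ is regular semisimple in $\fg$ and the divisor $X$ is smooth, then $T_X^*$ has a Lagrangian fibration.
\end{theorem}

The Hamiltonians come from the argument shift method of Manakov and Mishchenko--Fomenko \cite{MF}. Step 3 below is an analogue of the isotropy of the global nilpotent cone; compare \cite{BBMY}.

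\begin{proof}
For a homogeneous $\theta$-eigenvector $P\in\CC[\fg]^G$, write
$$P(s+u\mu)=\sum_kP_k(\mu)u^k.$$

\emph{Step 1: commutativity.} The $P_k$ Poisson commute on $\fg$ by \cite{MF}. Each is a $\theta$-eigenvector. So it either vanishes on $\fg_0$, or has its gradient in $\fg_0$ at the points of $\fg_0$. Hence the restrictions commute on $\fg_0$. We pull them back by the moment map to
$$T_Z^*=\{([\eta],\mu)\mid \mu\in\mathfrak n_\eta\},$$
where $\mathfrak n_\eta\subset\fg_0$ is the nilradical of the stabilizer of $[\eta]$.

\emph{Step 2: descent.} The conormal line of $X$ at $[\eta]$ is spanned by $[\eta,s]\in\mathfrak n_\eta$. Since $\eta$ is a highest weight vector, $[\eta,\mathfrak n_\eta]=0$. Therefore
$$\exp(tu\,\mathrm{ad}\,\eta)(s+u\mu)=s+u(\mu+t[\eta,s]).$$
So the $P_k$ descend from $T_Z^*|_X$ to commuting functions on its symplectic reduction $T_X^*$.

\emph{Step 3: independence.} Let $N\subset T_Z^*$ be an irreducible subvariety on which all $P_k$ with $k>0$ vanish. We claim that $N$ is isotropic.

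On $N$ the element $s+u\mu$ lies in the orbit $G\cdot s$ for all $u$. Pulling back the Kirillov form gives a 2-form $\omega_u$ on the smooth locus of $N$. It is polynomial in $u$ and divisible by $u^2$.

Fix a Borel subgroup $B$ and an equivariant map $G\cdot s\to G/B$. It lifts $\mu+s/u$ to the Grothendieck--Springer space $G\times^B\mathfrak b$, which is proper over $\fg$. On a dense open subset of $N$ the lift extends to $u=\infty$, where it takes values in $T^*_{G/B}$. The space $G\times^B\mathfrak b$ carries a regular symplectic form relative to the Cartan subalgebra, and this form pulls back to $\omega_u/u$. Thus $\omega_u/u$ is regular at $u=\infty$, which forces $\omega_u=0$. Hence the limit map $N\dashrightarrow T^*_{G/B}$ is isotropic.

For any flag variety, the symplectic form of the cotangent bundle restricts, over a nilpotent orbit, to the pull-back of the Kirillov form. This follows from \cite[Theorem 3.3.7]{CG}, by which the orbit meets a nilradical in an isotropic subvariety. A dense subset of $N$ lies over a single $G_0$-orbit. Applying this fact to $G/B$ and to $Z$ proves the claim.

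It follows that the common zero locus of the $P_k$, $k>0$, in $T_X^*$ is conic and isotropic. So it meets a general cotangent space only at the origin. Hence $\dim X$ of the $P_k$ are algebraically independent.
\end{proof}

\begin{corollary}\label{c.vinberg}
Theorem~\ref{t.yes} holds for 2-24 and 4-1. Moreover, let $Y\subset(\PP^1)^4$ be a smooth divisor of degree $(1,1,1,1)$, stable under a group $\Gamma$ of permutations of the factors. Then $T^*_Y$ has a $\Gamma$-invariant Lagrangian fibration.
\end{corollary}

\begin{proof}
The family 2-24 consists of the divisors of degree $(2,1)$ in $\PP^2\times\PP^2$. For it take the grading of order 3 of $F_4$ with $\fg_1=\Sym^2\CC^3\otimes\CC^3$. The family 4-1 consists of the divisors $Y$. For it take the grading of order 2 of $D_4$ with $\fg_1=(\CC^2)^{\otimes4}$. By \cite{RLYG}, both gradings have stable vectors, that is, closed orbits with finite stabilizer, and every stable vector is regular semisimple.

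In the second case, the $s$ defining smooth divisors form the complement of the hyperdeterminant hypersurface. All have finite stabilizer by \cite{CPS}, so all are stable. Permutations of the factors are symmetries of the extended Dynkin diagram. They are thus induced by automorphisms of $\fg$ commuting with $\theta$. Such an automorphism preserves the algebra generated by the $P_k$ if it preserves the line $\CC s$. Now take $\Gamma$-invariants.
\end{proof}

\begin{remark}\label{r.higher}
The split involution of $\mathfrak{sl}_n$ gives back intersections of two quadrics. The split involutions of $E_6$, $E_7$, $E_8$ and the stable grading of order 3 of $E_8$ give further Fano manifolds of Picard number one. They are the general hyperplane sections of $LG(4,8)$, $Gr(4,8)$, $OG(8,16)$ and $Gr(3,9)$.
\end{remark}

\subsection{Blow-ups of $\PP^3$ and of quadrics}

\begin{proposition}
Theorem~\ref{t.yes} holds for 2-22, 2-25 and 3-12.
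\end{proposition}

\begin{proof}
The case 2-25 is Theorem~\ref{t.curve} (a).

A general member of 2-22 is $\Bl_C\PP^3$ for a general rational quartic $C$. Then $Y_C$ is a smooth symmetric divisor of degree $(1,1,1,1)$ in $(\PP^1)^4$. Apply Corollary~\ref{c.vinberg} and Proposition~\ref{p.dual}.

A general member $X$ of 3-12 is the blow-up of $\PP^3$ along a twisted cubic $C$ and a general line $L$. Here $Y_C=(\PP^1)^3$, and $\nu^{-1}(L^\vee)$ is a smooth intersection of two symmetric divisors of degree $(1,1,1)$. Its blow-up $Y$ is a smooth $\fS_3$-stable divisor of degree $(1,1,1,1)$. Proposition~\ref{p.dual} and Lemma~\ref{l.order} give $S(X)\simeq S(Y)^{\fS_3}$, and we conclude as before.
\end{proof}

\begin{proposition}
Theorem~\ref{t.yes} holds for 3-10.
\end{proposition}

\begin{proof}
Here $X$ is the blow-up of a smooth quadric $Q$ along two general conics $C_1,C_2$. View $Q$ as the variety of Lagrangian planes $L$ in $(\CC^4,\omega)$. The complement of the zero section in $T^*_{\PP^3}$ is $\{x\otimes y\neq0\mid\omega(x,y)=0\}$. Also $T_Q^*=\{(L,\mu)\mid\mu\in\Sym^2L\}$.

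Consider the moment maps of both spaces to $\mathfrak{sp}_4=\Sym^2\CC^4$. They have the same image. It is the closure of a six-dimensional orbit $O$, with boundary of codimension 2. Over $O$ the second map is an isomorphism. The first is the \'etale quotient by the symplectic involution $\iota(x\otimes y)=y\otimes x$. Thus $S(\PP^3)^\iota=S(Q)$.

The planes $L\in C_i$ sweep out a smooth quadric surface $\Sigma_i\subset\PP^3$. A covector $xy\in\Sym^2L$ is conormal to $C_i$ if and only if $\omega(\dot x,y)=0$ when $x\in L$ moves with $L$ along $C_i$. This says that $y^\perp$ is tangent to $\Sigma_i$ at $x$. So $\Lambda_{\Sigma_i}$ is the preimage of $\Lambda_{C_i}$ under an \'etale contact map, and
$$S(X)=S(Q;C_1,C_2)=S(\PP^3;\Sigma_1,\Sigma_2)^\iota.$$

The conic $C_i$ is fixed pointwise by an element $J_i\in\mathfrak{so}_5$ of rank two, and $\Sigma_i$ has the equation $\sigma_i=\omega(x,J_ix)$. Both $J_i$ lie in one subalgebra $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. So $\sigma_i=q_i^+(x_0,x_1)+q_i^-(x_2,x_3)$, where the binary forms are general subject to $\det q_i^+=\det q_i^-$. The pencil of the $\sigma_i$ therefore has four distinct singular members. Hence
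$$Y=\{z_1^2=\sigma_1,\ z_2^2=\sigma_2\}\subset\PP^5$$
is a smooth intersection of two quadrics. By Lemma~\ref{l.order}, $S(\PP^3;\Sigma_1,\Sigma_2)=S(Y)^{(\mathbb Z/2)^2}$. This algebra is commutative of transcendence degree 3 by \cite{BEHLV}.
\end{proof}

The next lemma uses an idea from \cite{HR}.

\begin{lemma}\label{l.central}
Assume that $H^0(X,T_X)=0$. Let $F\in S(X)$ be nonzero and homogeneous, and suppose that every component of $\{F=0\}\subset T_X^*$ has a dense subset covered by complete rational curves. Then $F$ commutes with every $H\in H^0(X,\Sym^2T_X)$.
\end{lemma}

\begin{proof}
Since $\PP^1$ has no holomorphic 1-forms, the rational curves covering a component are tangent to the kernel of the symplectic form on that component. The function $H$ is constant on them, so its Hamiltonian vector field is tangent to each component. Hence $\{F,H\}/F$ is a regular function of degree 1, and it vanishes.
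\end{proof}

Let $X$ be a threefold and $g\in H^0(\Sym^2\Omega_X\otimes L)$. Since $\wedge^2\Omega_X=T_X\otimes K_X$, we obtain
$$g^\sharp:=\wedge^2g\in H^0(\Sym^2T_X\otimes K_X^2\otimes L^2).$$
Its value at a covector $\xi$ is the discriminant of $g$ on $\ker\xi$. If $X\subset\PP^N$, a quadric containing $X$ restricts on the tangent spaces to such a form, with $L=\cO(2)$. For an intersection of two quadrics, $g^\sharp$ is then an element of $S(X)$; compare \cite{BEHLV}.

\begin{proposition}\label{p.221}
Theorem~\ref{t.yes} holds for 2-21.
\end{proposition}

\begin{proof}
A general member $X$ is the blow-up of a quadric $Q$ along a twisted quartic $C$, and it has no vector fields \cite{CPS}. Write $\PP^4$ as the space of symmetric $3\times3$ matrices $q$ with $\tr(Aq)=0$, and $C$ as the locus of rank one. Then $Q$ has the equation $\tr(B\,\mathrm{adj}\,q)=0$ for a symmetric matrix $B$. In the variety of complete conics $(q,q^*)$ we have
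$$X=\{\tr(Aq)=\tr(Bq^*)=0\}.$$
This description is symmetric in $q$ and $q^*$, so there is a second blow-down $X\to Q'$. Let $H,H'$ be the hyperplane classes. The exceptional divisors are $E\sim2H-H'$ and $E'\sim2H'-H$. Thus $-K_X\sim H+H'\sim E+E'$.

\emph{Step 1: two tensors.} Let $g$ and $g'$ be the pull-backs of the forms on $Q$ and $Q'$, with values in $2H$ and $2H'$. Write
$$(\lambda g+g')^\sharp=\lambda^2G+\lambda F_2+G'.$$
Then $F_2$ and $F_1:=GG'$ are elements of $S(X)$, of degrees 2 and 4.

\emph{Step 2: a third tensor.} Outside $E\cup E'$, represent a tangent vector $\dot q$ by the traceless part $\pi$ of $q^{-1}\dot q$. Let $\Theta\in H^0(\wedge^3T_X)$ have the divisor $E+E'$. For a covector $\xi$ write $\iota_\xi\Theta=\pi_1\wedge\pi_2$, and put
$$F_3(\xi)=2\tr\big([\pi_1,\pi_2]^2\big)+3\big(\tr\pi_1^2\,\tr\pi_2^2-(\tr\pi_1\pi_2)^2\big).$$
We show that $F_3$ is regular along $E$; the case of $E'$ is symmetric.

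Take local coordinates $(\epsilon,s,t)$ at a general point of $E=\{\epsilon=0\}$, with $\partial_t$ tangent to the fibers of $E\to C$. We can write $q=M^TM$, where
$$M=\mathrm{diag}(1,\sqrt\epsilon,\sqrt\epsilon)\,\gamma$$
and $\gamma$ is holomorphic and invertible. Then $q^{-1}\dot q$ is conjugate by $M$ to $\dot MM^{-1}+(\dot MM^{-1})^T$. The first row of $\gamma$ is constant up to scale on the fibers of $E$. Hence
$$\pi(\epsilon\partial_\epsilon)=h+O(\sqrt\epsilon),\qquad \pi(\sqrt\epsilon\,\partial_s)=o+O(\sqrt\epsilon),\qquad\pi(\partial_t)=O(1).$$
Here $h=\frac13\mathrm{diag}(-2,1,1)$, and $o$ is symmetric with nonzero entries only in the positions $(1,j)$ and $(j,1)$ for $j=2,3$. Since $\Theta$ is a unit times $\epsilon\partial_\epsilon\wedge\partial_s\wedge\partial_t$, we get
$$\iota_\xi\Theta=c\,\epsilon^{-1/2}\,h\wedge o+O(1)$$
with $c$ bounded. Now $\tr([h,o]^2)=-\tr o^2$, $\tr h^2=\frac23$ and $\tr ho=0$. So the quadratic form defining $F_3$ vanishes on $h\wedge o$. Thus $F_3=O(\epsilon^{-1/2})$. Being meromorphic, $F_3$ is regular.

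\emph{Step 3: commutativity.} The tensor $G$ has no zero divisor pulled back from $X$: on $Q$ it is the dual quadratic form, which acquires a double pole along $E$, and this pole is cancelled by the twist. The divisor $\{G=0\}$ is swept out by the sections of $\Omega_X$ over general lines of $Q$. The same holds for $G'$. So Lemma~\ref{l.central} applies to $F_1$.

Next let $D=F_2^2-4F_1$, the resultant of $g$ and $g'$ on $\ker\xi$. Through a general point $x\in Q$ pass four lines of $Q$ meeting $C$. They are also lines of $Q'$, so they give four common null directions of $g$ and $g'$. The forms $g,g'$ are not proportional, because only $g$ degenerates along $E$. Hence $D$ vanishes on $T^*_{X,x}$ exactly along the four conormal planes of these lines.

The same planes are cut out by the resultant of the binary quartics $\xi|_C$ and $Q(x,\cdot)|_C$. This resultant is a section of $\Sym^4T_Q$ which is nonzero at every $x\notin C$. It divides $D$ on $Q$, so it equals $D$ up to a constant. Thus $D$ vanishes over no divisor of $X$ other than $E$, and by symmetry not over $E$ either. The four lines have trivial normal bundle in $X$. So $\{D=0\}$ is swept out by complete rational curves, and Lemma~\ref{l.central} applies to $D$.

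Therefore $F_1$ commutes with $F_2$ and $F_3$, and $F_3$ commutes with $F_2^2=D+4F_1$.

\emph{Step 4: independence.} At a general point the conics $g,g'$ meet in four distinct points. Diagonalizing them shows that $G,F_2,G'$ are linearly independent there. Suppose that $F_1,F_2,F_3$ satisfy an irreducible homogeneous relation. Then $F_3/F_2$ is constant on each of the conics $G=0$ and $G'=0$. So at this point
$$F_3\in\langle F_2,G\rangle\cap\langle F_2,G'\rangle=\langle F_2\rangle.$$
It remains to find one triple $(A,B,q)$ at which $F_2$ and $F_3$ are linearly independent. Take $q=I$, and let $A=\mathrm{diag}(a_i)$ and $B=\mathrm{diag}(b_i)$ be general traceless matrices. The tangent space consists of the symmetric matrices with zero diagonal, with $g=\tr(B\pi^2)$ and $g'=\tr(A\pi^2)$. Up to nonzero constants,
$$F_3=\sum\xi_i^2,\qquad F_2=\sum(a_jb_k+a_kb_j)\xi_i^2,$$
where $\{i,j,k\}=\{1,2,3\}$. These are not proportional.
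\end{proof}

\begin{proposition}
Theorem~\ref{t.yes} holds for 2-23, 4-2 and 4-13.
\end{proposition}

\begin{proof}
In each case we write a general $X$ as the blow-up of the nodes of a degeneration $X_0$ of 1-14 or 2-21. We also find a Hamiltonian whose limit $F$ vanishes along the exceptional divisors. By Lemma~\ref{l.spec}, $F$ is part of an independent commuting triple $F,F',F''$ in $S(X_0)$. Then $F,F^kF',F^kF''$ lie in $S(X)$ for large $k$.

The vanishing comes from the following remark. Let $g$ be the form given by a quadric containing $X_0$, which is singular at a node and cuts out the tangent cone there. On the tangent cone, $g$ and the volume form both have weight 2, and the kernel of $g$ is the Euler field. So $g^\sharp$ is a nonzero multiple of the square of the Euler field, plus terms of positive weight. It therefore vanishes along the exceptional divisor.

For 2-23 and 4-2 take
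$$X_0=\{Q(x_0,\dots,x_4)=0,\ x_0x_5=Q_1(x_1,\dots,x_4)\}\subset\PP^5.$$
Here $Q$ has rank 5 for 2-23. For 4-2 it has rank 4 and does not involve $x_0$. Projection from the node $(0:\dots:0:1)$ identifies the blow-up of the nodes with the blow-up of $\{Q=0\}\subset\PP^4$ along $\{x_0=Q_1=0\}$, and at the vertex in the second case. This is $X$. The remark applies to the quadric $Q$.

For 4-13, $X$ is the blow-up of $(\PP^1)^3$ along a curve of degree $(1,1,3)$. The proper transform of the surface of degree $(1,1,0)$ through this curve has normal bundle $\cO(-1,-1)$. Contract this surface, and the proper transforms of the lines of degree $(1,0,0)$ meeting the curve. We obtain a quadric cone $Q$, and $X$ is its blow-up at the vertex and along a quartic curve $C$. The curve $C$ spans $\PP^4$, since otherwise $\CC^*$ would act on $X$. It projects isomorphically from the vertex, so the vertex is not on its secant variety.

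Thus $X_0=\Bl_CQ$ is a degeneration of 2-21 whose node lies outside $E\cup E'$. Both $Q$ and $Q'$ are then cones with vertex at this node. The remark applies to $g$ and $g'$, and we take $F=GG'$.
\end{proof}

\subsection{Families with vector fields}

\begin{lemma}
Theorem~\ref{t.yes} holds for 3-13, 3-14 and 5-1.
\end{lemma}

\begin{proof}
A general member of 3-13 is an intersection of divisors of degrees $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ in $(\PP^2)^3$. It carries an action of $PGL_2$, irreducible on each factor \cite{CPS}. The relative tangent bundles of the three projections have trivial product. So the three twisted vertical vector fields multiply to an invariant cubic tensor. It has three distinct linear factors, hence is independent of the Casimir element. These two tensors and any nonzero vector field form a Lagrangian fibration.

A member of 3-14 is the blow-up of $\PP^3$ at the origin of $\mathbb A^3$ and along a cubic curve at infinity. The Euler field $h=\sum x_i\xi_i$ lifts, and vanishes on the divisor over the origin. So $h\xi_1,h\xi_2,h\xi_3$ lift. They commute and are independent.

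The threefold 5-1 is obtained from a quadric by blowing up a conic, and then the fibers over three of its points $p_i$. The last three divisors define the valuations $\ord_{p_i}$. The conic is preserved by $\mathfrak{so}_3\oplus\CC h$, and the moment map of this algebra is dominant. Let $m_{ij}\in\mathfrak{so}_3$ vanish at $p_i$ and $p_j$. It is a dilation at these two points. So it has order 1 along their divisors, and order at least $-1$ along the third one. Then $M=m_{12}m_{13}m_{23}$ vanishes along all three. If $c$ is the Casimir element of $\mathfrak{so}_3$, the triple $(h,M,M^2c)$ is a Lagrangian fibration.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t.yes}]
For the 18 toric threefolds use the moment map. For 1-14 use \cite{BEHLV}. For 7-1, the product of $\PP^1$ and a quartic del Pezzo surface, use \cite{KL}. The families \eqref{eq.nine} and 3-13, 3-14, 4-2, 5-1 have been treated above.

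Next we apply Lemma~\ref{l.spec} to degenerations of type (S2). In the table, $W$ is the flag threefold, and curves are rational and named by their degrees.
\begin{center}\small
\begin{tabular}{l|l|l}
$Y$ & $C_t$ & $C'$\\ \hline
$Q$ & quartic (2-21) & cubic (2-26)\\
$Q$ & two conics (3-10) & conic and line (3-15), two lines (3-20)\\
$W$ & $(2,2)$ (3-13) & $(1,2)$ (3-16), $(1,0)\sqcup(0,1)$ (4-7)\\
$\PP^1\times\PP^2$ & $(3,2)$ (3-12) & $(1,2)$ (3-17), $(2,1)$ (3-21), $(0,2)$ (3-22),\\
 & & $(2,1)\sqcup(1,0)$ (4-5)\\
$(\PP^1)^3$ & $(1,1,3)$ (4-13) & $(1,1,2)$ (4-3), $(1,1,1)$ (4-6), $(0,1,1)$ (4-8)\\
$\Bl_p\PP^3$ & cubic through $p$ (3-16) & conic through $p$ (3-23)
\end{tabular}
\end{center}
To obtain these degenerations, attach lines to $C'$ to form trees of the degrees of $C_t$, and smooth them. This is possible because the space of stable maps of genus zero and given class to a homogeneous variety is irreducible \cite{KP}.

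The remaining families are blow-downs: 1-15 of 2-22; 1-16 of 2-21; 2-27 of 3-12; 2-28 of 3-14; 2-29 of 3-10; 2-31 of 3-20; 2-32 of 3-13; 3-24 of 4-7; 6-1 of 7-1; and 2-30, 3-18, 3-19, 4-4 of 5-1.
\end{proof}

\section{Fano threefolds without Lagrangian fibration}

\subsection{Blow-ups along curves in projective space}

\begin{proposition}\label{p.neg}
Let $C\subset\PP^r$, $r\in\{2,3\}$, be a smooth irreducible nondegenerate curve of genus $g$ and degree $d$.
\begin{itemize}
\item[(a)] If $g\ge2$, or if $g=1$ and $d\ge r+2$, then $(\PP^r;C)$ is not pseudoeffective.
\item[(b)] If $g=1$, $d=r+1$ and $p\in C$, then $(\PP^r;C,p)$ is not pseudoeffective.
\item[(c)] If $C\subset\PP^3$ is a general rational quintic, then $(\PP^3;C)$ is not pseudoeffective.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{p.dual} we must bound the degree $m$ of a nonzero tensor $G$ on $Y_C$ with a fixed twist $A$.

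(a) Let $V=H^0(C,K_C)^{\oplus d}$. At a general point $y\in Y_C$ the restriction map $V\to T^*_{Y_C,y}$ is surjective. Let $K_y$ be its kernel. We claim that the $K_y$ span $V$. If $g\ge2$, then $K_y$ contains the forms in the $i$-th summand which vanish at $p_i$, and these span as $y$ varies. If $g=1$, the span is an $\fS_d$-submodule of $\CC^d$. It contains $(1,\dots,1)$ and has dimension at least $d-r\ge2$, so it is $\CC^d$.

For $\alpha\in V$ we have $G(\alpha)\in H^0(Y_C,A)$. So the polynomials $G_y\in\Sym^mV^*$ span a space of dimension $k\le h^0(A)$. Choose general points $y_1,\dots,y_k$ giving a basis. The polynomial $G_{y_j}$ is killed by $\partial_\alpha$ for $\alpha\in K_{y_j}$. Hence $\partial_{\alpha_1}\cdots\partial_{\alpha_k}$ kills every $G_y$ whenever $\alpha_j\in K_{y_j}$ for all $j$. Varying the $y_j$, we see that all derivatives of order $k$ of $G_y$ vanish. Thus $m<h^0(A)$.

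(b) We have $Y_C\simeq C^r$. Write $G=\sum g_\beta\xi^\beta$ in the invariant frame, with $g_\beta\in H^0(A)$. The divisors $D_i=\{p_i=p\}$ lie over the hyperplane $p^\vee$. So we may assume that $w_{D_i}(G)\ge m-c$ for a constant $c$. Since
$$w_{D_i}(G)=\min_\beta\,(2\ord_{D_i}g_\beta+m-\beta_i),$$
we get $\beta_i\le c+2\ord_{D_i}g_\beta$ whenever $g_\beta\ne0$. The right side is bounded, so $m=\sum\beta_i$ is bounded.

(c) Here $Y_C$ is the intersection of two general symmetric divisors of degree $(1,1,1,1,1)$ in $(\PP^1)^5$. By Bertini and Lefschetz it is a smooth simply connected Calabi--Yau threefold. The tangent bundle of such a manifold is not pseudoeffective \cite{HP}.
\end{proof}

Part (a) proves Theorem~\ref{t.curve} (b).

\subsection{Conic bundles}

Let $f:X\to Y$ be a conic bundle from a smooth projective threefold to a smooth surface, with smooth nonempty discriminant $\Delta$. Put $T_f=\cO(-K_{X/Y})$. The vertical directions define $v\in H^0(T_X\otimes T_f^{-1})$. The divisor $\{v=0\}$ is the total dual VMRT of the conics, used in \cite{HLS,KKL}.

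Let $G\in H^0(\Sym^mT_X\otimes L)$ be not divisible by $v$. Its image $\bar G$ in $H^0(f^*\Sym^mT_Y\otimes L)$ is nonzero. On the generic fiber of $f$, we regard $\bar G$ as a binary form depending on the generic point of $T_Y^*$.

\begin{lemma}\label{l.inv}
Let $L=T_f^j\otimes f^*A$, and assume that the binary form $\bar G$ is semistable. Then for some $e>0$ there is a nonzero $I\in H^0(\Sym^{em}T_Y\otimes A^e)$ with $w_\Delta(I)\ge em$.
\end{lemma}

\begin{proof}
Take an $SL_2$-invariant of degree $e>0$ which does not vanish at $\bar G$, and let $I$ be its value. It is regular outside $\Delta$.

Near a node of a fiber, $f$ is given by $(x_1,x_2,s)\mapsto(x_1x_2,s)$. Put $x_1=rz$ and $x_2=r/z$. This identifies the pull-back of the family to the double cover with coordinates $(r,s)$, for $r\ne0$, with the trivial family with fiber $\PP^1_z$. We have $v=z\partial_z$ up to a unit. The fields $\partial_{x_1}$ and $\partial_{x_2}$ project to $\frac1{2z}\partial_r$ and $\frac z2\partial_r$. So the coefficients of the binary form $\bar G$ are regular tensors in $(r,s)$. Then $I$ is regular on the double cover, and Lemma~\ref{l.order} applies.
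\end{proof}

\begin{proposition}\label{p.conic}
Assume that $\rho(X)=\rho(Y)+1$. If neither $T_f$ nor $(Y;\Delta)$ is pseudoeffective, then $T_X$ is not pseudoeffective.
\end{proposition}

\begin{proof}
Every divisor has even degree on the fibers, because the two components of a singular fiber are numerically equivalent. So $f$ has no rational section. An unstable binary form has a unique root of maximal multiplicity. For $\bar G$ this root would be a point of the generic conic over $\CC(T_Y^*)$. This field is purely transcendental over $\CC(Y)$, so $f$ would have a rational section. Hence $\bar G$ is always semistable.

Suppose that $T_X$ is pseudoeffective. As $T_f$ is $f$-ample, there are tensors of unbounded degree with a fixed twist of the form $T_f^a\otimes f^*A$. Write each as $v^kG$, with $G$ not divisible by $v$ and of degree $m$. Lemma~\ref{l.inv} shows that $m(\zeta-\mathcal E)+A$ is $\mathbb Q$-effective, where $\mathcal E$ is the divisor of $w_\Delta$. So $m$ is bounded. Then a fixed vector bundle tensored with $T_f^k$ has sections for unbounded $k$. This makes $T_f$ pseudoeffective, a contradiction.
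\end{proof}

\begin{corollary}\label{c.conic}
Theorem~\ref{t.no} {\rm(a)} holds for 2-2, 2-6, 2-8, 2-18, 3-1 and 3-2.
\end{corollary}

\begin{proof}
A general member is a conic bundle of relative Picard number one with smooth discriminant. Its invariants are as follows. The last row is computed from $f_*K_X^2=-4K_Y-\Delta$.
\begin{center}
\begin{tabular}{c|cccccc}
 & 2-2 & 2-6 & 2-8 & 2-18 & 3-1 & 3-2\\ \hline
$Y$ & $\PP^2$ & $\PP^2$ & $\PP^2$ & $\PP^2$ & $\PP^1\times\PP^1$ & $\PP^1\times\PP^1$\\
$\deg\Delta$ & 8 & 6 & 6 & 4 & $(4,4)$ & $(2,5)$\\
$(-K_X)^3$ & 6 & 12 & 14 & 24 & 12 & 14\\
$T_f\cdot K_X^2$ & $-6$ & $-6$ & $-4$ & 0 & $-4$ & $-4$
\end{tabular}
\end{center}
Since $T_f\not\equiv0$ and $-K_X$ is ample, $T_f$ is not pseudoeffective. We check the same for $(Y;\Delta)$.

For $Y=\PP^2$ use Proposition~\ref{p.neg} (a). For 3-1 the double cover branched along $\Delta$ is a K3 surface, whose tangent bundle is not pseudoeffective \cite[VI.4.15]{Nak}.

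For 3-2 the equation of $\Delta$ is $c\det a-b^T(\mathrm{adj}\,a)b$. Here $a$ is a general symmetric $2\times2$ matrix of forms of degree $(0,1)$, $b$ is a general vector of degree $(1,2)$, and $c$ is general of degree $(2,3)$. Its restrictions over two points of the first $\PP^1$ can be arbitrary binary quintics. So the five points of $\Delta$ on a fiber have varying moduli.

Over a small disc in the first $\PP^1$, form the family $\mathcal S$ of $(\mathbb Z/2)^4$-covers $\Gamma$ of the fibers branched at these five points. It is a nonisotrivial family of curves of genus 5. For general $\Gamma$, the bundle $\Omega_{\mathcal S}|_\Gamma$ is a nonsplit extension of $K_\Gamma$ by $\cO_\Gamma$, hence is ample \cite{Gi}. By Lemma~\ref{l.order}, a tensor with fixed twist and $w_\Delta\ge m-c$ lifts to $\mathcal S$ with a fixed twist. For large $m$ it must vanish on all curves near $\Gamma$, and so it is zero.
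\end{proof}

\begin{lemma}\label{l.224}
Let $X$ be a general member of 2-24, with its conic bundle $f:X\to\PP^2$. Let $\ell$ be a component of a singular fiber. Then the tangent bundle of $X'=\Bl_\ell X$ is not pseudoeffective.
\end{lemma}

\begin{proof}
The discriminant $\Delta$ is a smooth cubic, and $p=f(\ell)$ lies on it. The other projection $f'$ is a $\PP^1$-bundle; let $v'$ be its twisted vertical field. By adjunction $T_{f'}=T_f^{-2}$.

Suppose that $X$ has tensors of unbounded degree, with a fixed twist $A$, which lift to $X'$. Write each as $v^kv'^{\,l}G$, where $G$ has degree $m$ and is divisible by neither $v$ nor $v'$. The twist of $G$ is $L=A\otimes T_f^{k-2l}$. The images of $G$ under $f$ and $f'$ are nonzero, so $L$ has nonnegative degree on the fibers of both maps. On these fibers $T_f$ has degrees 2 and $-1$. So $k-2l$ is bounded, and we may assume that $L$ is fixed.

Along the exceptional divisor $E\subset X'$, the fields $v$ and $v'$ have orders 0 and $-1$. Hence $\ord_EG\ge l\ge0$. If $m$ were bounded, $G$ would lie in finitely many finite dimensional spaces. Then $l$ and $k$ would be bounded too. So $m$ is unbounded.

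Choose a basis $\sigma_j$ of the sections of $L$ on the generic fiber of $f$, and write $\bar G=\sum G_j\sigma_j$. Each $G_j$ is a rational tensor on $\PP^2$. Consider the following pairs of divisors $D$ and $D'$:
\begin{itemize}
\item a prime divisor of $\PP^2$, and a component of its preimage in $X$;
\item the exceptional curve of $\Bl_p\PP^2$, and $E$;
\item the divisors $\{r=0\}$ of the double cover and of the family over it, in the proof of Lemma~\ref{l.inv}.
\end{itemize}
In each case the coefficients of $\bar G$, in a frame of the tangent bundle at $D$, are regular along $D'$. The functions $\ord_{D'}\sum c_j\sigma_j$ and $\min_j\ord_Dc_j$ differ by a bounded amount, since all norms on a finite dimensional space over a complete field are equivalent. They agree for all but finitely many $D\subset\PP^2$.

Therefore the $G_j$ are tensors with a fixed twist, and they satisfy $w_\Delta\ge m-c$ and $w_p\ge m-c$ for a constant $c$. This contradicts Proposition~\ref{p.neg} (b).
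\end{proof}

\subsection{The remaining families}

\begin{proof}[\bf Proof of Theorem \ref{t.no} (a)]
By Lemma~\ref{l.spec} it suffices to find, for each family, a smooth specialization whose tangent bundle is not pseudoeffective. Corollary~\ref{c.conic} covers six families.

\smallskip\noindent\emph{Del Pezzo threefolds and their blow-ups.} The families 1-11, 1-12, 1-13 are the del Pezzo threefolds of degree at most 3. For them the statement is in \cite{HLS}. The families 2-1, 2-3, 2-5, 2-11 are blow-ups of these.

\smallskip\noindent\emph{Blow-ups of $\PP^3$.} Theorem~\ref{t.curve} (b) covers 2-4, 2-9, 2-12, 2-15, 2-17, 2-19. Their centers have $(d,g)=(9,10)$, $(7,5)$, $(6,3)$, $(6,4)$, $(5,1)$, $(5,2)$. A member of 3-11 is obtained by blowing up a point $p$, and then an elliptic quartic through $p$. It is covered by Proposition~\ref{p.neg} (b).

\smallskip\noindent\emph{Prime Fano threefolds.} We use (S3). The blow-up of $\PP^3$ along a general rational quintic has a small anticanonical morphism onto a Fano threefold of genus 12 \cite{Pr}. So Proposition~\ref{p.neg} (c) covers 1-10.

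The blow-up of a general line on a general prime Fano threefold of genus $g\ge4$ is weak Fano with small anticanonical morphism. The same holds for a general conic when $g=12$; see \cite[\S\S4.3, 4.4]{IP}. The smoothings have Picard number one and genus $g-2$ and 9, respectively. They have index one, because $-K$ has degree 1 on the fibers of the exceptional divisor. The chains
$$12\to10\to8\to6\to4\to2,\qquad 12\to9\to7\to5\to3$$
now cover 1-1 to 1-9.

\smallskip\noindent\emph{The families 3-8 and 2-20.} Let $X$, $\ell$ and $X'$ be as in Lemma~\ref{l.224}. The blow-up of $X$ along a smooth fiber of $f$ belongs to 3-8, and it specializes to $X'$ by (S2).

In its anticanonical embedding $X$ is cut out by quadrics, and its lines are the components of the singular fibers of $f$. Also $N_{\ell/X}=\cO\oplus\cO(-1)$. Hence $-K_{X'}$ is free, has degree 26, and contracts only the other component of the fiber containing $\ell$. The smoothing given by (S3) has Picard number two and degree 26, so it lies in 2-19 or 2-20. The pull-back of $\cO_{\PP^2}(1)$ deforms together with its sections, by Kawamata--Viehweg vanishing. So the smoothing maps onto $\PP^2$, and it lies in 2-20.

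\smallskip\noindent\emph{Degenerations of the center.} The family 3-4 is a blow-up of 2-18. For the other nine families we use (S2).
\begin{itemize}
\item 2-10, 2-16 $\rightsquigarrow$ 2-19. On an intersection of two quadrics, let an elliptic quartic or a conic split off a line.
\item 2-14 $\rightsquigarrow$ 2-20. On the quintic del Pezzo threefold, let a linear section of codimension two contain a very general twisted cubic.
\item 2-7 $\rightsquigarrow$ 2-17. On $Q$, let a section by two quadrics contain an elliptic quintic.
\item 2-13 $\rightsquigarrow$ 2-17. The center is the intersection of $Q$ with a cubic scroll. When $Q$ contains a ruling of the scroll, the residual curve is an elliptic quintic.
\item 3-3, 3-5 $\rightsquigarrow$ 3-8. These are blow-ups of $\PP^1\times\PP^2$. The center for 3-8 is an intersection of divisors of degrees $(1,2)$ and $(0,2)$, that is, the graph of a function of degree 4 on a conic. For 3-3 the center is cut out by two divisors of degree $(1,2)$; let one of them split. For 3-5 it is the graph of a function of degree 5 on a conic; let the pencil acquire a base point.
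\item 3-7 $\rightsquigarrow$ 3-11. These are the blow-ups of $\PP^1\times\PP^2$ along the graphs of functions of degrees 3 and 2 on a smooth plane cubic. Again let the pencil acquire a base point.
\item 3-6 $\rightsquigarrow$ 3-11. A member of 3-6 is the blow-up of a member of 2-25 along a line of $\PP^3$. Let the line meet the elliptic quartic at a point $p$. The limit contains the exceptional fiber over $p$, whose blow-up lies in 3-11.
\end{itemize}
This accounts for all 42 families in (A).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t.no} (b)]
For the three products, $S(X)=S(\PP^1)$ by \cite{Mal,HLS}. This algebra has transcendence degree 2.

A member of 3-9 is a conic bundle $x_1x_2=\Delta x_3^2$ over $\PP^2$, where $\Delta$ is a smooth quartic. The group $\CC^*$ acts on the fibers, with vector field $h$. The involution $\iota$ exchanging $x_1$ and $x_2$ inverts this action. The zero divisor of $h$ consists of two disjoint sections with negative normal bundles, and it represents $T_f$. Hence $v^jH^0(T_f^j)=\CC h^j$ for all $j\ge0$.

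Let $F\in S(X)$ be a homogeneous $\CC^*$-eigenvector. Write $F\cdot\iota F=v^kG$ with $G$ not divisible by $v$. The binary form $\bar G$ is $\CC^*$-invariant, hence semistable. By Lemma~\ref{l.inv} and Proposition~\ref{p.neg} (a), $G$ has degree zero. So $F\in v^jH^0(T_f^j)$ with $j=\deg F$. Therefore $S(X)=\CC[h]$.
\end{proof}

\end{document}
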